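# Infinitely many partially concentrating standing waves without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two repulsively coupled cubic Schrödinger equations, only one of which is singularly perturbed, in an arbitrary smooth bounded domain and with arbitrary potentials. If the repulsion is strong and the perturbation parameter is small but fixed, we prove that for every large integer $k$ there is a positive solution whose second component has $k$ peaks. Hence the system has infinitely many positive solutions, with no symmetry of the domain, of the potentials or between the components. The same method applies to $-\Delta w=f(w)$ when $f$ has different superlinear subcritical powers at $+\infty$ and $-\infty$. In every smooth bounded domain it gives a solution with any prescribed large number of nodal domains.

## 1. Introduction

When the two species of a Bose–Einstein mixture have very different masses, its standing waves solve a system in which only one equation carries a small parameter:
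$$
\begin{cases}-\Delta u+V(x)u=\mu_1u^3+\beta uv^2&\text{in }\Omega,\\ -\varepsilon^2\Delta v+W(x)v=\mu_2v^3+\beta u^2v&\text{in }\Omega,\\ u=v=0&\text{on }\partial\Omega.\end{cases}\tag{1.1}
$$
Here $\Omega\subset\mathbb R^N$, $N=2,3$, $\mu_1,\mu_2>0$ and $\beta<0$. A solution is called positive if both components are.

This regime was introduced by Pellacci, Pistoia, Vaira and Verzini [22]. For $\Omega=\mathbb R^N$ and symmetric potentials they found solutions in which $v$ has two peaks, while $u$ does not concentrate and acts on $v$ as a potential. Guo, Pistoia and Wen [14] obtained regular polygons of peaks. In both papers the number of peaks is chosen first and $\varepsilon$ afterwards. Whether a fixed system has solutions with arbitrarily many peaks is a different question, a version of which is raised in [22]. In $\mathbb R^N$ one can send the peaks to infinity, if the potentials approach constants at suitable rates [15, 18]. A trapped mixture leaves no room for this.

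For bounded domains and constant potentials the basic result is due to Dancer, Wei and Weth [9]. Positive solutions are a priori bounded if $\beta>-\sqrt{\mu_1\mu_2}$. If $\beta\le-\sqrt{\mu_1\mu_2}$ and the system is invariant under $(u,v)\mapsto(v,u)$, there is an unbounded sequence of them; see also [21]. Radial symmetry can partly replace this invariance [4, 25]. With neither symmetry, the infinite families known to us have a component that is allowed to change sign [8, 24].

Our main result gives infinitely many positive solutions with no symmetry at all. Let $U$ be the positive radial solution of $-\Delta U+U=U^3$ in $H^1(\mathbb R^N)$. For $p>1$ define $T>0$ and $\Upsilon$ by
$$
-\Upsilon''=\Upsilon^p,\ \ \Upsilon'>0\ \text{ in }[0,T),\qquad \Upsilon(0)=0,\quad \Upsilon'(T)=0,\qquad \Upsilon=1\ \text{ in }[T,\infty).
$$
For (1.1) we take $p=3$ and set
$$
b=\frac{\beta^2}{\mu_1\mu_2},\qquad \delta=\varepsilon\sqrt{\mu_1/|\beta|}.
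$$

**Theorem 1.1.** *Let $N=2,3$ and let $\Omega$ be a smooth bounded domain. There is $b_0=b_0(\Omega)$, and for each $b\ge b_0$ there is $\delta_0=\delta_0(\Omega,b)>0$, with the following property. Assume $\beta<0$, $b\ge b_0$, $\delta\le\delta_0$ and $V,W\in C^2(\overline\Omega)$. Then for every sufficiently large integer $k$, system (1.1) has a positive solution*
$$
u_k=\frac{L}{\sqrt{\mu_1}}\Big[\Upsilon\big(L\operatorname{dist}(x,\partial\Omega)\big)+\phi_k\Big],\qquad
v_k=L\sqrt{\frac{|\beta|}{\mu_1\mu_2}}\Big[\sum_{i=1}^kU\Big(\frac{L(x-x_i)}{\delta}\Big)+\rho_k\Big].\tag{1.2}
$$
*Here $L^N|\Omega|=kb\delta^N\int U^2$. For some $c=c(\Omega)>0$ one has $L|x_i-x_j|\ge cb^{1/N}\delta$ for $i\ne j$, and $|\phi_k|+|\rho_k|\le e^{-cb^{1/N}}$. In particular, (1.1) has an unbounded sequence of positive solutions.*

If $V=W=0$ and $\beta\to-\infty$, then $w=u-\varepsilon v$ formally solves
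$$
-\Delta w=f(w)\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega,\tag{1.3}
$$
with $f(t)=\mu_1t_+^3-\mu_2\varepsilon^{-4}t_-^3$. The exchange symmetry becomes the oddness of $f$, so we meet the classical multiplicity question for superlinear problems.

For odd $f$ there are infinitely many solutions [1]. Without oddness, Wang [26] found three. Infinitely many were obtained for perturbations of odd problems [3] and in balls [5], and an approach through nodal regions is developed in [20]. A result for weakly superlinear planar problems was announced in [6]. The recent preprint [17] announces a solution of the conjecture under the Ambrosetti–Rabinowitz condition; we have not checked it and do not use it. Our method prescribes the number of nodal domains.

**Theorem 1.2.** *Let $N\ge2$, let $\Omega$ be a smooth bounded domain, and let $1<p\le q<\frac{N+2}{N-2}$ (any finite $q$ if $N=2$). There is $A=A(\Omega,p,q)$ with the following property. Assume that $f\in C^1(\mathbb R)$, that $tf(t)>0$ for large $|t|$, and that*
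$$
\lim_{t\to+\infty}\frac{tf'(t)}{f(t)}=p,\qquad \lim_{t\to-\infty}\frac{tf'(t)}{f(t)}=q,\qquad \liminf_{t\to+\infty}\frac{|f(-t)|}{f(t)}>A.\tag{1.4}
$$
*Then for every sufficiently large $k$, problem (1.3) has a solution with exactly $k+1$ nodal domains.*

Some comments are in order.

**Remark 1.3.** The last condition in (1.4) is automatic if $p<q$, and the case $p>q$ follows by changing $w$ into $-w$. So no smallness is assumed when the exponents differ. We know of no earlier result, even for odd $f$, that gives arbitrarily many nodal domains for a fixed equation of this type in an arbitrary domain.

**Remark 1.4.** Theorem 1.1 includes $\varepsilon=1$, where $\delta^4=\mu_1/(b\mu_2)$. It therefore covers the system of [9], with any frequencies, when $b\ge b_0$ and $\mu_2/\mu_1$ is large. By [9], a lower bound on $b$ is necessary. We do not reach the threshold $b=1$, nor moderate values of $\delta$, nor the case $p=q$ of (1.3) with a moderate ratio.

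**Remark 1.5.** In our solutions the peaks absorb $u$ at a rate that balances its self-interaction, so $u$ can rest on a plateau of arbitrarily large height. The linearization of the first equation at the plateau is a Helmholtz operator on a growing domain. It has no uniformly bounded inverse, so $u$ cannot be eliminated as in [22].

We keep $u$ as an unknown and subtract from the energy two penalties that vanish at solutions. One measures the residual of the first equation, and the other the divergence of the stress. We then maximize. Moving one peak at a time shows that the maximizer obeys an approximate obstacle problem. One more variation shows that both penalties vanish.

Maximizing over the positions of many peaks is a known device [2, 7]. The penalties were suggested by the exact penalty functions of nonlinear programming [11]. Section 5 adapts Lieb's separation argument for Coulomb gases (see [23]). Its one-peak profile comes from the plasma problem [12], and peaks on a background of opposite sign occur for jumping nonlinearities in [19].

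Section 2 sets up a reduced problem common to both theorems. Section 3 derives it from (1.1), and Section 4 solves it and proves Theorem 1.1. Section 5 proves Theorem 1.2.

## 2. Setting of the problem

Throughout, $R$ is large and
$$
\theta=e^{-\sqrt R},\qquad \eta=e^{-2R},\qquad \tau=\eta/\theta,\qquad d_0=e^{-3R/4}.
$$
The constants $C,c$, and those in $O(\cdot)$, depend only on $\Omega,p,q$. We write $X\lesssim Y$ for $X\le R^CY$, and $X=\mathcal O(Y)$ for $|X|\lesssim Y$. Note that $R^C\theta^c\ll1$ and $e^{-cR}\ll\theta^C$.

With $R$ fixed, we work along a sequence of rescaled problems in $D=L\Omega$. Each has $k$ peaks, a length $\ell$ and a charge per peak $Q$, with
$$
L\to\infty,\qquad \ell\to0,\qquad 8|B_{4\ell}|\le Q\le\ell^{N-1},\qquad kQ=|D|.\tag{2.1}
$$
The symbol $o(1)$ refers to this sequence and is uniform in all other variables. Every statement holds far enough along the sequence.

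For (1.1), define $R$ by $b\int U^2=8|B_{4R}|$, and put $\ell=R\delta$ and $Q=b\delta^N\int U^2$. The brackets in (1.2), as functions of $Lx$, have to solve
$$
-\Delta u+V_Lu=u^3-buv^2,\qquad -\delta^2\Delta v+(u^2+W_L)v=v^3\qquad\text{in }D,\tag{2.2}
$$
where $V_L=L^{-2}V(\cdot/L)$ and $W_L=\mu_1|\beta|^{-1}L^{-2}W(\cdot/L)$. It suffices to treat an arbitrary sequence with $\delta\to0$ and with $k$ so large that
$$
L\ge1/\delta,\qquad L^j\big(|\nabla^jV_L|+|\nabla^jW_L|\big)\le\delta^4\quad(j=0,1,2).\tag{2.3}
$$

### 2.1. The ansatz and the comparison functions

Let $d=\operatorname{dist}(\cdot,\partial D)$ and $D'=\{d>T\}$. We regard functions of one variable as functions of $d$. Since $\Delta d=o(1)$ for $d\le T+1$, we have $-\Delta\Upsilon=\Upsilon^p-1_{D'}+o(1)$.

For a constant $K$ to be fixed, consider the Dirichlet operator
$$
\mathcal A=-\Delta+a,\qquad a=-p\Upsilon^{p-1}\ \text{ in }D\setminus D',\qquad a=K\ \text{ in }D',
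$$
and denote its bilinear form by $\mathcal A[\cdot,\cdot]$.

**Lemma 2.1.** *If $K$ is large, the following hold.*

1. *$\mathcal A[g,g]\ge c\|g\|_{H^1}^2$ on $H_0^1(D)$.*
2. *If $g\in H^2\cap H_0^1$, $t\ge0$ and $\mathcal Ag\le t$ on $\{g>t\}$, then $g\le Ct$.*
3. *$\mathcal A^{-1}$ preserves positivity. It is uniformly bounded from $L^\infty$ to $W^{1,\infty}$ and from $L^1$ to $W^{1,1}$.*

*Proof.* The function $\Upsilon'$ solves $-h''=p\Upsilon^{p-1}h$ and is positive on $[0,T)$. So this equation has positive first Dirichlet eigenvalue on $(0,T)$. The solution of $-h''-p\Upsilon^{p-1}h=2$, $h(0)=h(T)=2$, is then positive and concave. Extend it to a $C^2$ function $h\ge1$ that is constant beyond $T+1$. For large $K$ we have $\mathcal Ah\ge1$ in $D$.

Now $\mathcal A[g,g]\ge\int g^2\mathcal Ah/h$ gives (1), and testing with $(g-th)_+$ gives (2). Positivity and the $L^\infty$ bound follow from (2). The $L^1$ bound follows by duality, and the gradient bounds by local estimates. ∎

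We also need the response of $\Upsilon$ to a change of height. Put $\omega=\Upsilon+\frac{p-1}2d\,\Upsilon'$ for $d\le T$. Continue it as a $C^{1,1}$ function equal to $1$ for $d\ge T+\theta^{1/2}$, with $|\omega''|\le C\theta^{-1/2}$. Then $\omega\in H_0^1(D)$, $\|\omega\|_{W^{1,\infty}}\le C$, and
$$
|\mathcal A\omega|\le C\theta^{-1/2}1_{D'}+o(1),\qquad |\omega-1|\le C\theta^{1/2}\ \text{ for }d\ge T-2d_0.\tag{2.4}
$$

We often use the standard estimate
$$
|\nabla g(y)|\le Ch^{-N-1}\|g\|_{L^1(B(y,h))}+Ch\|\Delta g\|_{L^\infty(B(y,h))},\qquad 0<h\le1.\tag{2.5}
$$
It holds up to $\partial D$ if $g$ vanishes there.

### 2.2. Rewriting the problem

A state $z=(P,u)$, with $P\in D^k$ and $u=\Upsilon+\phi\in H_0^1(D)$, is *admissible* if
$$
|P_i-P_j|\ge\ell\ \ (i\neq j),\qquad d(P_i)\ge T-d_0,\qquad |\phi|\le\eta,\qquad |\nabla\phi|\le\eta^{1/2}.\tag{2.6}
$$
Then $u\ge\Upsilon/2$ and $u(P_i)=1+O(d_0^2)$. A point of $D'$ is *vacant* if it lies in no ball $B(P_i,4\ell)$. By (2.1), admissible states exist, and vacant points fill more than half of $D$.

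Put $B_i=B(P_i,\ell/8)$. A Lipschitz vector field $\xi$ is *rigid* if it vanishes for $d\le T/2$ and is constant on each $B_i$. Together with a Lipschitz $\varphi\in H_0^1(D)$, it generates the curve
$$
z_s=\big(\Phi_s(P),\,(u+s\varphi)\circ\Phi_s^{-1}\big),\qquad \Phi_s=\mathrm{id}+s\xi.\tag{2.7}
$$

Fix a radial cutoff $\chi\ge0$ supported in $B_{1/4}$ and equal to $1$ on $B_{1/8}$. Fix a smooth $\alpha:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\zeta\in H_0^1(D';\mathbb R^N)$, with mean $\zeta_i$ on $B_i$, set
$$
\hat\zeta=\zeta+\sum_i\chi\Big(\frac{\cdot-P_i}\ell\Big)(\alpha_i\zeta_i-\zeta),\qquad \alpha_i=\alpha\Big(\frac{d(P_i)-T}\ell\Big).\tag{2.8}
$$
This field vanishes outside $D'$ and is constant on each $B_i$. Poincaré's inequality on the balls $B(P_i,3\ell)$ gives
$$
\|\nabla\hat\zeta\|_t+\ell^{-1}\|\hat\zeta-\zeta\|_t\le C\|\nabla\zeta\|_t,\qquad t=2,\infty.\tag{2.9}
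$$

Both problems will be reduced to an energy
$$
\mathcal E(z)=\int_D\Big(\tfrac12|\nabla u|^2-F(u)\Big)+\mathcal G(z),
$$
where $F\to t^{p+1}/(p+1)$ in $C^2([0,2])$. The energy $\mathcal G$ of the peaks is defined also when (2.6) is slightly relaxed. Each state will carry an interaction size $\gamma\in[0,e^{-R}]$ and masses $m_i$, from which we build a smeared charge density $\tilde\varrho$:
$$
m_i=u(P_i)^\nu+\mathcal O(\gamma)+o(1),\qquad \tilde\varrho=\sum_i\tilde\varrho_i,\qquad \tilde\varrho_i=\frac{Qm_i}{|B_{4\ell}|}1_{B(P_i,4\ell)}.\tag{2.10}
$$
Here $\nu\le1$ is a fixed exponent. We shall verify the following three properties.

**(G1)** $\mathcal G$ has first and second derivatives in $u$, denoted by $\varrho\in H^{-1}(D)$ and $\mathcal G''$. There is a linear functional $\Gamma$ such that $\frac d{ds}\mathcal G(z_s)|_{s=0}=\varrho[\varphi]+\Gamma[\xi]$. The functionals $g\mapsto\varrho_{z_s}[g\circ\Phi_s^{-1}]$ and $\xi'\mapsto\Gamma_{z_s}[\xi'\circ\Phi_s^{-1}]$ have derivatives $\dot\varrho,\dot\Gamma$ at $s=0$ in the norm dual to $H^1$. Finally, $\mathcal G$, $\varrho$ and $\Gamma[\hat\zeta]$ are continuous when $P$ converges and $u$ converges uniformly.

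The derivative of $\mathcal E$ along a rigid field is therefore
$$
\Sigma[\xi]=\int_D\Big[\Big(\tfrac12|\nabla u|^2-F(u)+F(1)\Big)\operatorname{div}\xi-\nabla u\cdot(\nabla\xi)\nabla u\Big]+\Gamma[\xi].\tag{2.11}
$$
In $D'$ the coefficients of $\nabla\xi$ in this integral are $O(\eta)$.

**(G2)** If the rigid fields $\xi,\xi'$ vanish outside $D'$, then
$$
|\Gamma[\xi']|\le\theta^2\|\nabla\xi'\|_1,\qquad |\dot\Gamma[\xi']|\le\theta^2\|\nabla\xi'\|_2\big(\|\nabla\xi\|_2+\|\varphi\|_{H^1}\big),
$$
$$
|\dot\varrho[g]-\mathcal G''[\varphi,g]|\le\theta^2\|\nabla\xi\|_2\|g\|_{H^1}.
$$
Moreover $|\mathcal G''[g,g']|\lesssim|g|_P|g'|_P$, where $|g|_P^2=\int\tilde\varrho g^2+\theta^2\|g\|^2_{H^1}$. Also $|\mathcal G''[\omega,\omega]|\le C_1|D|$, with $C_1$ independent of $K$.

**(G3)** If $\partial_u\mathcal E=0$, there are vectors $\mathsf f_i$ such that $\Sigma[\xi]=\sum_i\mathsf f_i\cdot\xi(P_i)$ for all rigid $\xi$. If these vectors vanish too, $z$ yields a solution of the original problem.

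We fix $K\ge C_1+3$ so that Lemma 2.1 holds, and define
$$
\psi=\mathcal A^{-1}\partial_u\mathcal E=\mathcal A^{-1}\big(-\Delta u-F'(u)+\varrho\big),
$$
$$
\mathcal P=\max_{\zeta\in\mathcal K}\Big(\Sigma[\hat\zeta]-\frac\theta2\|\nabla\zeta\|_2^2\Big)\ge0,\qquad \mathcal K=\{\zeta\in H_0^1(D';\mathbb R^N):|\nabla\zeta|\le\tau\}.
$$
The functional to be maximized is
$$
J=\mathcal E-\frac{1+\theta}2\mathcal A[\psi,\psi]-\mathcal P.
$$

**Lemma 2.2.** *$J$ attains its maximum over the admissible states.*

*Proof.* Along a subsequence of a maximizing sequence, $P$ converges, and $\phi$ converges uniformly and weakly in $H^1$. By (G1), $\phi-\psi=\mathcal A^{-1}(a\phi+\Delta\Upsilon+F'(u)-\varrho)$ converges strongly in $H^1$. Write $J$ as an infimum over $\zeta\in\mathcal K$. For fixed $\zeta$, all terms pass to the limit except those quadratic in $\nabla\phi$. These have uniformly convergent coefficients and add up to $(-\theta/2+O(\tau))|\nabla\phi|^2$, a negative form. So $J$ is upper semicontinuous. ∎

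Finally, define $\tilde\psi$ like $\psi$, with $\tilde\varrho$ in place of $\varrho$, and put
$$
\tilde\phi=\phi-\tilde\psi,\qquad \Pi=u-1-\tilde\psi=\Upsilon-1+\tilde\phi.
$$
The function $\Pi$ will be the potential felt by a peak. A direct computation gives
$$
\mathcal A\tilde\phi=(1+O(\eta))1_{D'}-\tilde\varrho+O(\theta\eta),\qquad \Delta\Pi=\tilde\varrho-F'(u)-a\tilde\psi.\tag{2.12}
$$
Since $\tilde\varrho\le C/\ell$, estimate (2.5) with $h=\ell^{1/2}$ yields
$$
\|\nabla\tilde\phi\|_\infty+\|\nabla\Pi\|_\infty\le C\ell^{-1/2}\big(1+\|\tilde\psi\|_\infty\big).\tag{2.13}
$$

## 3. The linear theory

This section concerns (2.2). Recall that $U$ is comparable to $(1+|x|)^{-(N-1)/2}e^{-|x|}$, and that the bounded solutions of $-\Delta g+g=3U^2g$ are spanned by the $\partial_jU$ (see [16]). For an admissible state, with any number of points, put
$$
U_y=u(y)\,U\Big(u(y)\frac{\cdot-y}\delta\Big)\chi\Big(\frac{\cdot-y}{\sqrt\delta}\Big),\qquad U_P=\sum_iU_{P_i},\qquad Z_{ij}=(\chi\,\partial_jU)\Big(\frac{\cdot-P_i}\delta\Big),
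$$
$$
\gamma=\max\Big\{e^{-4R},\ \max_{i\ne j}e^{-|P_i-P_j|/\delta}\Big\},\qquad \mathcal L=-\delta^2\Delta+u^2+W_L-3U_P^2.
$$
The potential $u^2$ degenerates at $\partial D$. We therefore use the weight $\varpi$ equal to $\delta^2$ in the strip $\{d\le T/2\}$ and to $1$ elsewhere. Let $\|\cdot\|_{(t)}$ be the norm of $L^t(\delta^{-N}\varpi\,dx)$, and $|\cdot|_t$ the $t$-norm of a finite sequence.

**Lemma 3.1.** *For $1\le t\le\infty$, the Dirichlet problem*
$$
\mathcal Lg=\varpi h+\sum c_{ij}Z_{ij},\qquad \delta^{-N}\int gZ_{ij}=e_{ij}
$$
*has a unique solution $(g,(c_{ij}))$, and $\|g\|_{(t)}+|(c_{ij})|_t\le C\big(\|h\|_{(t)}+|(e_{ij})|_t\big)$. The same is true if a potential of size $O(e^{-R/2})\varpi$ is added to $\mathcal L$.*

*Proof.* Let $t=\infty$. Subtracting multiples of the $Z_{ij}$, we may assume $e_{ij}=0$. Suppose that $\|g\|_\infty+|(c_{ij})|_\infty=1$, while $\|h\|_\infty\to0$, $R\to\infty$ and $\delta\to0$.

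In the strip we have $-\Delta g+\delta^{-2}u^2g=h-\delta^{-2}W_Lg$. By the maximum principle, $|g|\le\sup_{d=T/2}|g|+C(\|h\|_\infty+\delta^2)$ there. Hence either some $|c_{ij}|\ge1/2$, or $|g|\ge1/4$ at a point where $d\ge T/2$.

Blow up at scale $\delta$ around $P_i$ or around that point. We get a nontrivial bounded solution in $\mathbb R^N$, either of $\Delta g=\lambda g$ with a constant $\lambda>0$, or of
$$
-\Delta g+g-3U^2g=\sum c_j\chi\,\partial_jU,\qquad \int g\chi\nabla U=0.
$$
The first is impossible. In the second, testing with $\nabla U$ gives $c_j=0$, and then $g=0$. This proves the estimate, and existence follows from the Fredholm alternative.

The problem is symmetric. So $t=1$ follows by duality and the other exponents by interpolation. A small potential is absorbed in the estimate. ∎

### 3.1. Solving the second equation

By the decay of $U$ and the separation of the points, the sum $U^i=U_P-U_{P_i}$ satisfies
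$$
\|U_{P_i}U^i\|_{(1)}+\|U_{P_i}U^i\|_\infty\lesssim\gamma,\qquad (U^i)^2\lesssim\gamma\ \text{ where }P_i\text{ is the nearest point}.\tag{3.1}
$$

**Proposition 3.2.** *The problem*
$$
-\delta^2\Delta v+(u^2+W_L)v-v^3=\sum c_{ij}Z_{ij},\qquad \int vZ_{ij}=0,\qquad v\in H_0^1(D),\tag{3.2}
$$
*has a solution with $\|v-U_P\|_\infty+|(c_{ij})|_\infty\lesssim\gamma$ and with $|v|\le\delta^3$ in the strip. Set $F(t)=t^4/4$, $\nu=3-N$ and*
$$
\mathcal G=\frac12\int V_Lu^2+bI(v),\qquad I(v)=\int\Big(\frac{\delta^2}2|\nabla v|^2+\frac12(u^2+W_L)v^2-\frac14v^4\Big).
$$
*Let $Qm_i$ be the integral of $buv^2$ over the part of $B(P_i,4\ell)$ where $P_i$ is the nearest point. Then (2.10) and (G1)–(G3) hold.*

*Proof.* **Step 1: existence.** In the strip replace $v^3$ by $v\min\{v^2,\delta^4\}$. By (3.1), $U_P$ satisfies (3.2) up to errors $\mathcal O(\gamma)$, which vanish in the strip. Lemma 3.1 and the contraction principle give a solution with the stated distance from $U_P$. It is unique within distance $e^{-R/2}$ of $U_P$, and it depends continuously on $(P,u)$.

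For $T/4<d<3T/4$, the function $v$ solves $\delta^2\Delta v=a_1v$ with $a_1\ge c$. Hence $|v|\le Ce^{-c/\delta}$ on $\{d=T/2\}$, and then in the whole strip by the maximum principle. So the truncation is inactive.

Now (2.10) follows from (3.1). We also have
$$
|v|+\delta|\nabla v|\le e^{-R/10}\ \text{ in }D'\setminus\bigcup_iB_i,\qquad \frac{bv^2}\varpi\lesssim\tilde\varrho+\gamma^2,\qquad \int\frac{bv^2}\varpi\le C|D|.\tag{3.3}
$$

**Step 2: (G1).** Pull (3.2) back by $\Phi_s$. The constraints do not change, because $\xi$ is constant on the support of each $Z_{ij}$. The coefficients are $C^1$ in $s$ with values in $L^\infty$. By the implicit function theorem, $v(z_s)\circ\Phi_s$ has a derivative $\dot v$ in $H_0^1$, and $I'(v)\dot v=0$. Since $\nabla v(z_s)$ stays bounded, (G1) follows, with $\varrho=V_Lu+buv^2$ and
$$
\Gamma[\xi]=b\int\Big(\mathsf i\operatorname{div}\xi-\delta^2\nabla v\cdot(\nabla\xi)\nabla v+\tfrac12v^2\,\xi\cdot\nabla W_L\Big)+\frac12\int u^2\operatorname{div}(V_L\xi).\tag{3.4}
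$$
Here $\mathsf i$ is the integrand of $I$.

**Step 3: (G2).** Let $\xi$ vanish outside $D'$. The terms containing $V_L$ or $W_L$ contribute $o(1)$ to every constant in (G2), by (2.3) and $\|\xi\|_t\le CL\|\nabla\xi\|_t$. Since $\nabla\xi=0$ on each $B_i$, differentiation and (3.3) give
$$
(\mathcal L+3U_P^2-3v^2)\dot v=-2uv\varphi+h_1+\delta\operatorname{div}h_2+\sum\dot c_{ij}Z_{ij}.
$$
Here $h_1,h_2$ vanish outside $D'$ and have $L^2$ norms at most $Ce^{-R/10}\|\nabla\xi\|_2$.

To remove the divergence, solve $(1-\delta^2\Delta)v_1=\delta\operatorname{div}h_2$ in $\mathbb R^N$. Cut $v_1$ off between $D'$ and the strip, and subtract it from $\dot v$. Lemma 3.1 with $t=2$ and Caccioppoli's inequality then give
$$
\|\varpi^{1/2}\dot v\|_2+\delta\|\nabla\dot v\|_{L^2(D')}\le C\big(\|\varpi^{-1/2}v\varphi\|_2+e^{-R/10}\|\nabla\xi\|_2\big).
$$
Each remaining term of $\Gamma[\xi']$ and $\dot\Gamma[\xi']$ has a factor $v$ or $\delta\nabla v$ evaluated outside the $B_i$. Each remaining term of $\dot\varrho-\mathcal G''[\varphi,\cdot]$ has such a factor, or contains the part of $\dot v$ due to $\xi$. This proves the first three bounds. Taking $\xi=0$ gives
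$$
|\mathcal G''[g,g']|\le Cb\|\varpi^{-1/2}vg\|_2\|\varpi^{-1/2}vg'\|_2+o(1)\|g\|_2\|g'\|_2,
$$
and the last two bounds follow from (3.3).

**Step 4: (G3).** If $\partial_u\mathcal E=0$, the first equation in (2.2) holds and $u,v\in H^2$. As $\Sigma$ is the inner variation of the full energy,
$$
\Sigma[\xi]=-b\sum c_{ij}\,\xi(P_i)\cdot\int Z_{ij}\nabla v.
$$
For each $i$, the matrix $\delta^{1-N}\int Z_{ij}\partial_lv$ is close to a nonzero multiple of the identity. So $\mathsf f_i=0$ forces $c_{ij}=0$. ∎

### 3.2. The cost of moving a peak

**Lemma 3.3.** *We have $\|\psi-\tilde\psi\|_\infty\lesssim\gamma^2$. If $z'$ is obtained from an admissible $z$ by moving $P_i$ to a vacant point $y$, then*
$$
\frac{J(z')-J(z)}Q=\Pi(y)-\Pi(P_i)+\Lambda_i+\mathcal O\big(\theta(\|\tilde\psi\|_\infty+\eta+\gamma)\big),\tag{3.5}
$$
*where $\Lambda_i=\frac bQ\int(U^i)^3U_{P_i}\ge0$. Moreover $\gamma\lesssim\max_i\Lambda_i+e^{-4R}$.*

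*Proof.* Up to $\mathcal O(\gamma^2)$, the function $\varrho-\tilde\varrho$ is a sum of functions of size $\mathcal O(1)$ and mean zero, supported in the balls $B(P_i,4\ell)$. Poincaré's inequality gives $|\int(\varrho-\tilde\varrho)g|\lesssim(\gamma^2+\ell)\|g\|_{W^{1,1}}$. The first claim follows from Lemma 2.1(3) by duality. The last claim follows from the lower bound on $U$, applied to a closest pair.

Let $v^-$ correspond to the configuration without $P_i$. Let $v^+$ correspond to that configuration with a point $x\in\{P_i,y\}$ added. We estimate the three terms of $J$.

*The energy.* By (3.1), $\|v^-U_x\|_{(t)}\lesssim\gamma$ for $t=1,\infty$. So $v^0=v^-+U_x$ solves the problem for $v^+$, with the old multipliers, up to errors $\mathcal O(\gamma)$ in both norms. Lemma 3.1 gives
$$
\|v^+-v^0\|_{(1)}+\|v^+-v^0\|_\infty\lesssim\gamma,\tag{3.6}
$$
and the same bound for the change of the multipliers. Both $I'(v^+)$ and $I'(v^0)$ are $\mathcal O(\gamma)$ pointwise and vanish in the strip. The trapezoidal rule then gives $I(v^+)-I(v^0)=\mathcal O(\gamma^2\delta^N)$. Next,
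$$
I(v^0)-I(v^-)=I(U_x)+I'(U_x)v^--\int\Big(\tfrac32(v^-U_x)^2+(v^-)^3U_x\Big).
$$
Since $U$ has energy $\int U^2/(4-N)$, we obtain
$$
\frac bQ\big(I(v^+)-I(v^-)\big)=\frac{u(x)^{4-N}}{4-N}-\frac bQ\int(U^i)^3U_x+\mathcal O(\gamma^2).
$$
For $x=y$ the integral term is $\mathcal O(e^{-4R})$.

*The first penalty.* We have $\varrho^+-\varrho^-=buU_x^2+\mathcal O(\gamma\delta^N)$ in $L^1$. Also $\|\nabla\psi\|_\infty\lesssim1$, because $\mathcal A(\phi-\psi)=\mathcal O(1)$. Hence
$$
(\varrho^+-\varrho^-)[\psi]=Q\big(u(x)^{3-N}\psi(x)+\mathcal O(\gamma\|\psi\|_\infty)+o(1)\big).
$$
The quadratic term is negligible, since $\|\varrho^+-\varrho^-\|_{H^{-1}}^2\le C\|\varrho^+-\varrho^-\|_{6/5}^2\lesssim\delta^{5N/3}=o(Q)$.

*The second penalty.* Let $\zeta\in\mathcal K$. Adding $x$ changes $\hat\zeta$ only in $B(x,\ell/4)$, by a field with gradient $O(\tau)$. By (3.6) and the equations, $|v^+-v^-|+\delta|\nabla(v^+-v^-)|$ has integral $\mathcal O(\delta^N)$ over $D'$. By (2.11), (3.3) and (3.4), $\Sigma[\hat\zeta]$ changes by $\mathcal O(\tau e^{-R/10}\delta^N)$. So $\mathcal P$ changes by at most $\theta\eta Q$.

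Finally, at both points $x$,
$$
\frac{u^{4-N}-1}{4-N}-(1+\theta)u^{3-N}\psi=\Pi+\mathcal O\big(d_0^4+\theta\|\psi\|_\infty+\gamma^2\big).
$$
As $d_0^4\le\theta\eta$, this proves (3.5). ∎

## 4. Solving the reduced problem

The next two results use only the framework of Section 2. The first says that if no peak gains by moving, then $\Pi$ is almost constant on the plateau.

**Lemma 4.1.** *Suppose that an admissible state satisfies*
$$
\Pi(y)\le\Pi(P_i)+\mathcal O\big(\theta(\|\tilde\psi\|_\infty+\eta+\gamma)\big)\quad\text{for all }i\text{ and all vacant }y.\tag{4.1}
$$
*Then only $o(k)$ points $P_i$ lie in $\{d\le3\sqrt L\}$, and $c_*=\min_i\Pi(P_i)$ satisfies*
$$
|c_*|+\|\tilde\psi\|_\infty\lesssim\eta+\gamma,\qquad \|\tilde\phi-c_*\omega\|_\infty\lesssim e_*:=\theta^{1/2}(\eta+\gamma).\tag{4.2}
$$
*Consequently*
$$
\Pi-c_*\lesssim e_*\ \text{ for }d\ge T-2d_0,\qquad c_*-\Pi\lesssim e_*\ \text{ in }D',\qquad (T-d(P_i))_+^2\lesssim e_*.\tag{4.3}
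$$

*Proof.* By (4.1), (2.13) and (2.1), there is $t$ with $C\theta\eta\le t\lesssim\theta(\|\tilde\psi\|_\infty+\eta+\gamma)$ such that
$$
\tilde\varrho=0\ \text{ where }\Pi<c_*-t\text{ or }d<T-2d_0,\qquad \tilde\varrho\ge4\ \text{ in }D'\cap\{\Pi>c_*+t\}.\tag{4.4}
$$
Recall that $\Pi\le\tilde\phi$, with equality in $D'$. By (2.12), $\pm\mathcal A\tilde\phi\le t$ on $\{\pm\tilde\phi>|c_*|+t\}$. Lemma 2.1(2) gives $\|\tilde\phi\|_\infty\le C(|c_*|+t)$, and so $t\lesssim\theta(|c_*|+\eta+\gamma)$.

Since $\tilde\varrho\ge0$, we have $\tilde\phi\le C$ and $c_*\le C$. Also $\|\tilde\phi\|_1\le C|D|$, so some vacant point has $\Pi\ge-C$, and $c_*+t\ge-C$. Thus $|c_*|+\|\tilde\phi\|_\infty\le C$ and $t\lesssim\theta$.

Testing (2.12) with bump functions now shows that $\tilde\varrho$ has bounded mass on unit balls. This gives the claim on the number of points. Let $\chi_L$ be a smooth function of $d/\sqrt L$, equal to $0$ for $d\le\sqrt L$ and to $1$ for $d\ge2\sqrt L$. Testing (2.12) with $\chi_L$ and using $kQ=|D|$, we get
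$$
\Big|\int_D\tilde\phi\Big|\lesssim(\eta+\gamma)|D|.\tag{4.5}
$$

Let $|c'|\le\theta^{3/4}$ and $t'=t+C\theta^{1/2}|c'|$. Suppose $c'\le c_*$. By (2.4) and (4.4), $\tilde\varrho=0$ on $\{c'\omega-\tilde\phi>t'\}$, and therefore $\mathcal A(c'\omega-\tilde\phi)\le t'$ on that set. Hence $\tilde\phi\ge c'\omega-Ct'$. If $c'\ge c_*$, the second part of (4.4) gives $\tilde\phi\le c'\omega+Ct'$ in the same way.

If $|c_*|>\theta^{3/4}$, one of the choices $c'=\pm\theta^{3/4}$ contradicts (4.5). So we may take $c'=c_*$, and
$$
\|\tilde\phi-c_*\omega\|_\infty\lesssim\theta^{1/2}(|c_*|+\eta+\gamma).
$$
With (4.5) this proves (4.2). Then (4.3) follows from (2.4) and from $c(T-d(P_i))_+^2\le1-\Upsilon(P_i)\le\tilde\phi(P_i)-c_*$. ∎

**Proposition 4.2.** *Let $z$ be a maximizer of $J$ that satisfies (4.1) and*
$$
|P_i-P_j|>\ell\ \ (i\ne j),\qquad \gamma+\|\psi-\tilde\psi\|_\infty\lesssim\theta^{1/2}\eta,\qquad \|\nabla\tilde\phi\|_\infty+\|\nabla(\psi-\tilde\psi)\|_\infty\lesssim\theta^{1/4}\eta^{1/2}.\tag{4.6}
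$$
*Then $\partial_u\mathcal E=0$, and $\mathsf f_i=0$ for every $i$.*

*Proof.* Write $\langle\cdot\rangle$ for the mean over $D'$. Put $\kappa=1+\theta$ and $S[Z]=\Sigma[\hat Z]$.

**Step 1: an admissible curve.** Multiply the second equation in (2.12) by $\chi_Lu^{-\nu}$ and integrate. By (2.6) and (4.6), the left side is $\mathcal O(\theta^{1/4}\eta)|D|$. Using (2.10) on the right, we find
$$
(p-\nu)\langle\phi\rangle+K\langle\psi\rangle=\mathcal O(\theta^{1/4}\eta).
$$
By (4.2), $c_*=\langle\phi\rangle-\langle\psi\rangle+\mathcal O(\theta^{1/2}\eta)$. Hence $c_*=-\lambda\langle\psi\rangle+\mathcal O(\theta^{1/4}\eta)$, where $\lambda=1+K/(p-\nu)>1$. Set
$$
\varphi=-\psi+\lambda\langle\psi\rangle\omega.
$$
Then $\phi+\varphi=(\tilde\phi-c_*\omega)+(\tilde\psi-\psi)+(c_*+\lambda\langle\psi\rangle)\omega$, and so
$$
|\phi+\varphi|\le\eta/2,\qquad |\nabla(\phi+\varphi)|\le\eta^{1/2}/2.\tag{4.7}
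$$

Let $\zeta\in\mathcal K$ attain $\mathcal P$. Apply Lemma A.1 to $g=\psi-\langle\psi\rangle$ on $D'$, and let $\zeta'$ be $\theta^{-1/2}$ times the resulting field. Since $\|g\|_\infty\lesssim\eta$,
$$
\pm2\zeta'\in\mathcal K,\qquad \theta\|\nabla\zeta'\|_2^2\le C\|g\|_2^2,\qquad \int\psi\operatorname{div}\zeta'\ge\theta^{-1/2}\|g\|_2^2.\tag{4.8}
$$
Take $\xi=\kappa^{-1}\hat\zeta+\hat\zeta'$, and put $\mathsf N^2=\|\nabla\zeta\|_2^2+\|\psi\|_{H^1}^2$. Then
$$
|\nabla\xi|\le C\tau,\qquad \|\nabla\xi\|_2+\|\varphi\|_{H^1}\le C\theta^{-1/2}\mathsf N.
$$
The map $\Phi_s$ preserves $D'$, $\Upsilon$ and $a$. By (4.3), (4.6) and (4.7), the curve (2.7) is admissible for small $s\ge0$. Indeed, its gradient bound is multiplied by at most $(1-s/2)(1+C\tau s)\le1$. Below, remainders written $o(s)$, $O(s)$ or $O(s^2)$ need not be uniform along the sequence.

**Step 2: the energy and the first penalty.** We have
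$$
\frac d{ds}\mathcal E(z_s)\Big|_0=\kappa^{-1}S[\zeta]+S[\zeta']+\mathcal A[\varphi,\psi].\tag{4.9}
$$
Pull the equation $\mathcal A\psi=\partial_u\mathcal E$ back by $\Phi_s$. The pulled-back form $\mathcal A$ has derivative $O(\tau)$ on $H^1$. In $D'$ we have $F'(u)=1+O(\eta)$ and $|\nabla u|\le\eta^{1/2}$. So (G2) and (2.9) give
$$
\frac12\frac d{ds}\mathcal A[\psi,\psi]\Big|_0=\mathcal E''[\varphi,\psi]-\int\psi\operatorname{div}(\kappa^{-1}\zeta+\zeta')+O(\theta^{3/2}\mathsf N^2),\tag{4.10}
$$
where $\mathcal E''$ is the second derivative in $u$.

**Step 3: the second penalty.** Let $\xi'$ be rigid and vanish outside $D'$. By (2.11) and (G2), $|\Sigma[\xi']|\le2\theta^2\|\nabla\xi'\|_1$, and
$$
\frac d{ds}\Sigma_{z_s}[\xi'\circ\Phi_s^{-1}]\Big|_0=-\int\varphi\operatorname{div}\xi'+O(\theta^{3/2}\mathsf N)\|\nabla\xi'\|_2.
$$

For $Z\in\mathcal K$, apply (2.8) at the points $\Phi_s(P)$ to $Z\circ\Phi_s^{-1}$, and compose the result with $\Phi_s$. Call this rigid field $\hat Z_s$. The means $Z_i$ do not change, so
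$$
\partial_s\hat Z_s\big|_0=\frac1\ell\sum_i\Big[\nabla\chi\cdot(\xi-\xi(P_i))\,(\alpha_iZ_i-Z)+\chi\,\alpha'\,\big(\nabla d\cdot\xi\big)(P_i)\,Z_i\Big].
$$
By Poincaré's inequality on the balls $B(P_i,3\ell)$, the gradient of this field has $L^1$ norm at most $C\|\nabla\xi\|_2\|\nabla Z\|_2$. Here we use that, when $d(P_i)<T+2\ell$, both $\xi$ and $Z$ vanish on a fixed fraction of the ball.

Every element of $\mathcal K$ has the form $(1+C\tau s)Z\circ\Phi_s^{-1}$ with $Z\in\mathcal K$. Therefore
$$
\mathcal P(z_s)\le\sup_{Z\in\mathcal K}\Big\{S[Z]-\frac\theta2\|\nabla Z\|_2^2+s\mathcal R(Z)\Big\}+o(s),
$$
$$
\mathcal R(Z)=-\int\varphi\operatorname{div}Z+C\tau\big(|S[Z]|+\|\nabla Z\|_2^2\big)+C\theta^{3/2}\mathsf N\|\nabla Z\|_2.
$$
The first two terms in the braces add up to at most $\mathcal P-\frac\theta2\|\nabla(Z-\zeta)\|_2^2$, and $\mathcal R$ is Lipschitz on $\mathcal K\subset H^1$. Hence $\mathcal P(z_s)\le\mathcal P+s\mathcal R(\zeta)+o(s)$. Now $S[\zeta]=\mathcal P+\frac\theta2\|\nabla\zeta\|_2^2\ge0$ and $\|\omega-1\|^2_{L^2(D')}=o(|D|)$. We conclude that
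$$
\limsup_{s\downarrow0}\frac{\mathcal P(z_s)-\mathcal P}s\le\int\psi\operatorname{div}\zeta+C\tau S[\zeta]+C\theta^{3/2}\mathsf N^2.\tag{4.11}
$$

**Step 4: both penalties vanish.** Combine (4.9)–(4.11) with the maximality of $z$. The two terms $\int\psi\operatorname{div}\zeta$ cancel. With $\mathcal M=\mathcal A-\mathcal E''$, we are left with
$$
0\ge(\kappa^{-1}-C\tau)S[\zeta]+S[\zeta']+\kappa\int\psi\operatorname{div}\zeta'+\kappa\mathcal M[\varphi,\psi]-\theta\mathcal A[\varphi,\psi]-C\theta^{3/2}\mathsf N^2.\tag{4.12}
$$
Using $-2\zeta'$ as a competitor for $\mathcal P$ gives $S[\zeta']\ge-\frac12\mathcal P-C\|g\|_2^2$. By (4.8), the first three terms in (4.12) add up to at least
$$
\frac\theta4\|\nabla\zeta\|_2^2+\frac12\theta^{-1/2}\|g\|_2^2.
$$

Next, $\mathcal M[h,h']=\int(a+F''(u))hh'-\mathcal G''[h,h']$, and $|a+F''(u)|\le\theta^2$ outside $D'$. Testing the first equation in (2.12) with $h^2$ and using (4.6), we get
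$$
|h|_P\le C|h|_*,\qquad |h|_*:=\|h\|_{L^2(D')}+\theta\|h\|_{H^1}.
$$
So $|\mathcal M[h,h']|\lesssim|h|_*|h'|_*$. By the choice of $K$, also $\mathcal M[\omega,\omega]\ge|D|$.

Put $\psi_0=\psi-\langle\psi\rangle\omega$. Then $\varphi=(\lambda-1)\langle\psi\rangle\omega-\psi_0$ and $|\psi_0|_*\le\|g\|_2+C\theta\mathsf N$. Young's inequality gives
$$
\mathcal M[\varphi,\psi]\ge\frac{\lambda-1}2\langle\psi\rangle^2|D|-\mathcal O\big(\|g\|_2^2+\theta^2\mathsf N^2\big),\qquad
-\theta\mathcal A[\varphi,\psi]\ge\frac\theta2\mathcal A[\psi,\psi]-C\theta\langle\psi\rangle^2|D|.
$$
Thus (4.12) implies $0\ge c\theta\mathsf N^2$. Therefore $\psi=0$, $\zeta=0$ and $\mathcal P=0$.

**Step 5: the vectors $\mathsf f_i$ vanish.** We now have $\partial_u\mathcal E=0$, and $\mathcal P=0$ forces $S=0$. By (G3), $\alpha_j\mathsf f_j=0$ for every $j$.

Fix $i$ and take $\xi=\chi((\cdot-P_i)/\ell)\mathsf f_i$ and $\varphi=0$ in (2.7). This curve is admissible for small $s$, because (4.7) now holds for $\phi$ itself and $\Upsilon\in C^{1,1}$. By (G1), $\|\psi(z_s)\|_{H^1}=O(s)$. For $Z\in\mathcal K$, with $\hat Z$, $\alpha_j(s)$ and $Z_j$ computed at $\Phi_s(P)$,
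$$
\Sigma_{z_s}[\hat Z]=\sum_j\alpha_j(s)\,\mathsf f_j\cdot Z_j+O(s)\|\nabla Z\|_2=O(s)\|\nabla Z\|_2.
$$
So both penalties are $O(s^2)$, and $J(z_s)=J(z)+s|\mathsf f_i|^2+o(s)$. Hence $\mathsf f_i=0$. ∎

*Proof of Theorem 1.1: conclusion.* Let $z$ maximize $J$. Then (3.5) gives (4.1), so Lemma 4.1 applies. Inserting (4.2) and (4.3) in (3.5), we get $\Lambda_i\lesssim\theta^{1/2}(\eta+\gamma)$ for all $i$. By Lemma 3.3, $\gamma\lesssim\theta^{1/2}\eta$. In particular $\gamma<e^{-R}$, that is, $|P_i-P_j|>\ell$.

The functions $\tilde\phi-c_*\omega$ and $\psi-\tilde\psi$ are $\mathcal O(\theta^{1/2}\eta)$, and their Laplacians are $\mathcal O(1)$. So (2.5) with $h=\theta^{1/4}\eta^{1/2}$ completes (4.6). By Proposition 4.2 and (G3), $(u,v)$ solves (2.2).

We know that $u\ge\Upsilon/2>0$. Testing the second equation with $v_-$ gives
$$
\int\delta^2|\nabla v_-|^2+(u^2+W_L-v_-^2)v_-^2=0.
$$
The coefficient of $v_-^2$ is at least $c$ outside the strip and at least $-2\delta^4$ inside it. Poincaré's inequality in the strip gives $v_-=0$, and then $v>0$. Finally $u(P_i)=1+\mathcal O(\eta)$ by (4.3), and $R$ is a constant multiple of $b^{1/N}$. This gives (1.2). ∎

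## 5. The scalar equation

Let $\Theta_0$ be the radial decreasing solution of $-\Delta\Theta_0=(\Theta_0)_+^q$ in $\mathbb R^N$. Since $q$ is subcritical, $\Theta_0$ is positive exactly on a ball $B_{\rho_0}$. We normalize it by scaling, so that $\Theta_0(\infty)=-1$ if $N\ge3$ and $\int(\Theta_0)_+^q=2\pi$ if $N=2$.

Fix a large $R$ and put $\sigma=(\theta\eta)^{1/2}$. Suppose that Theorem 1.2 fails. Then for each $n$ some $f_n$ satisfies (1.4) with $A=n$, and its conclusion fails for infinitely many $k$. For large $M$ set
$$
L^2=f_n(M)/M,\qquad f(t)=f_n(Mt)/f_n(M),\qquad \mu=|f(-1)|.
$$
The problem becomes $-\Delta w=f(w)$ in $D$. Let $\mathfrak s=1$ if $N\ge3$ and $\mathfrak s=2/\log\mu$ if $N=2$. Define $\delta,Q,\ell,r$ by
$$
\delta^2=\frac{\mathfrak s}{|f(-\mathfrak s)|},\qquad Q=\mathfrak s\,\delta^{N-2}\int(\Theta_0)_+^q=\sigma\ell^{N-1},\qquad r=\ell/8.
$$

As $M\to\infty$, we have $\mathfrak sM\to\infty$, and the continuous function $|D|/Q$ tends to infinity. So we can choose $M=M_n$, as large as we like, such that $|D|/Q$ is one of the exceptional integers $k$. By (1.4), we may then assume that $L,\mu\to\infty$, that $\mathfrak s^{q+1}\mu\le|f(-\mathfrak s)|\le\mu$, and that
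$$
f\to t^p\ \text{ in }C^1_{\rm loc}[0,\infty),\qquad f_0(t):=\frac{f(-\mathfrak st)}{f(-\mathfrak s)}\to t_+^q\ \text{ in }C^1_{\rm loc}(\mathbb R).
$$
Consequently (2.1) holds, and
$$
\delta=o(\mathfrak sr),\qquad r^2=o(\mathfrak s),\qquad \mathfrak s\log(r/\delta)\to1\ \text{ if }N=2.\tag{5.1}
$$
We take $F(t)=\int_0^tf$, $\gamma=0$ and $\nu=1-(N-2)(q-1)/2$.

### 5.1. One peak in a ball

Let $B=B_r$, and let $G$ be its Green operator. Write $Hg$ for the harmonic function in $B$ equal to $g$ on $\partial B$, and $\mathsf G$ for the fundamental solution of $-\Delta$. Let $\mathsf u$ be the uniform probability measure on $\partial B$, and put $\bar g=g*\mathsf u$. Set $Z=\chi(\cdot/\rho_0)\nabla\Theta_0$.

**Lemma 5.1.** *If $|u-1|\le c$ and $|\nabla u|\le1$ in $B$, there are $w$ and $\mathsf c\in\mathbb R^N$, of class $C^1$ in $u$, such that*
$$
-\Delta w=f(w)-\mathfrak s\delta^{-2}\,\mathsf c\cdot Z(\cdot/\delta)\ \text{ in }B,\qquad w=u\ \text{ on }\partial B,\qquad \int wZ(\cdot/\delta)=0.\tag{5.2}
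$$
*The function $\Theta=-w(\delta\,\cdot)/\mathfrak s$ is $C^1$-close to $\Theta_0$ on $B_{2\rho_0}$, and $w>0$ outside the core $\mathcal C=B_{2\rho_0\delta}$. The functional*
$$
\mathcal G_0(u)=\int_B\Big(\tfrac12|\nabla w|^2-F(w)\Big)-\int_B\Big(\tfrac12|\nabla Hu|^2-F(u)\Big)
$$
*satisfies*
$$
\mathcal G_0'[g]=Qm\,\bar g(0)+\mathsf e[g],\qquad \mathsf e[g]=\int_B\big(\varkappa'Hg+f(u)g\big),\tag{5.3}
$$
*with $m=u(0)^\nu+o(1)$, $|\varkappa'|\le C$ and $\mathsf e[1]=0$. Moreover*
$$
|\mathcal G_0''[g,g']|\le CQ[g][g'],\qquad [g]^2:=r^{-N}\int_B\big(g^2+(Hg)^2\big).\tag{5.4}
$$

*Proof.* Write $w=\Xi-G\varsigma$ and $\Xi=Hu+G\varkappa$, where $\varsigma=1_{\mathcal C}\Delta w$ and $\varkappa=1_{B\setminus\mathcal C}f(w)$. Then $\varsigma=\mathfrak s\delta^{-2}Y(\cdot/\delta)$, with $Y=f_0(\Theta)+\mathsf c\cdot Z$ on $B_{2\rho_0}$.

**Step 1: the core.** Regard $\Xi$ as given, with $\Xi(0)$ close to $1$ and $|\nabla\Xi|\le C$ in $\mathcal C$. For $x,x'\in B_{2\rho_0}$,
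$$
\delta^{N-2}G(\delta x,\delta x')=\mathsf G(x-x')+\Lambda+\mathsf R(x,x'),\qquad \mathsf R=o(1).
$$
Here $\Lambda=0$ if $N\ge3$ and $\Lambda=\frac1{2\pi}\log(r/\delta)$ if $N=2$. So we must solve, for $(\Theta,\mathfrak a,\mathsf c)\in C(\overline B_{2\rho_0})\times\mathbb R\times\mathbb R^N$,
$$
\Theta=\mathsf G*Y+\mathsf RY-\mathfrak a-e,\qquad \mathfrak{sa}+\mathfrak s\Lambda\int Y=\Xi(0),\qquad \int\Theta Z=0,
$$
where $e=(\Xi(\delta\,\cdot)-\Xi(0))/\mathfrak s=O(\delta/\mathfrak s)$.

By (5.1), these equations converge in $C^1$ on bounded sets. In the limit, the middle one reads $\mathfrak a=\Xi(0)$ if $N\ge3$ and $\int Y=2\pi\Xi(0)$ if $N=2$. The limit system is solved by a rescaling of $\Theta_0$, with $\int Y=\Xi(0)^\nu\int(\Theta_0)_+^q$.

Its linearization at $\Theta_0$ is Fredholm of index zero. An element of the kernel extends to a bounded solution of $-\Delta g=q(\Theta_0)_+^{q-1}g+\dot{\mathsf c}\cdot Z$ in $\mathbb R^N$, which tends to zero if $N\ge3$. Testing with $\nabla\Theta_0$ gives $\dot{\mathsf c}=0$. Since $\Theta_0'<0$, separation of variables shows that the nonradial part of $g$ is spanned by the $\partial_j\Theta_0$, and the constraint removes it. The radial part is a multiple of $\frac2{q-1}\Theta_0+x\cdot\nabla\Theta_0$. This function is unbounded if $N=2$ and has a nonzero limit if $N\ge3$. So the kernel is trivial.

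The implicit function theorem now gives $\varsigma$ as a $C^1$ function of $\Xi$, with $\int\varsigma=Q(\Xi(0)^\nu+o(1))$. Its variation satisfies
$$
Q^{-1}\|\dot\varsigma\|_1+\|G\dot\varsigma\|_\infty\le C\big(|\dot\Xi(0)|+r\|\nabla\dot\Xi\|_{L^\infty(\mathcal C)}\big).\tag{5.5}
$$

**Step 2: the annulus.** For bounded $\varkappa$ we have $|G\varkappa|+r|\nabla G\varkappa|\le Cr^2\|\varkappa\|_\infty$. On the boundary of $B\setminus\mathcal C$ we have $c\mathfrak s\le w\le3/2$. Since $r^2=o(\mathfrak s)$, it follows that $0<w<2$ in this annulus. By (5.5), the map $\varkappa\mapsto1_{B\setminus\mathcal C}f(w)$ is a contraction of $\{\|\varkappa\|_\infty\le2^{p+1}\}$. This solves (5.2).

**Step 3: the derivatives.** Green's formula and the constraint give
$$
\mathcal G_0'[g]=\int_B\big((\varsigma-\varkappa)Hg+f(u)g\big).
$$
If $e=0$, then $\varsigma$ is radial, by uniqueness. In general, therefore, $\varsigma$ differs from a radial function by some $\varsigma_1$ with $\|\varsigma_1\|_1\le CQ\delta/\mathfrak s$. Let $\chi_r$ be a radial mollifier at scale $r/2$. The mean value property gives
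$$
\int\varsigma Hg=\bar g(0)\int\varsigma+\int\Big(\varsigma_1*\chi_r-\chi_r\int\varsigma_1\Big)Hg.
$$
The bracket is bounded by $CQ\delta^2/(\mathfrak sr^{N+1})\le C$. This proves (5.3). We arrange $\mathsf e[1]=0$ by adding a bounded constant to $\varkappa'$, which changes $m$ by $o(1)$.

For (5.4), use the norm $|h|_\sharp=\sup(1-|x|/r)^{N/2}|h|+r^{-N/2}\|h\|_2$. Interior estimates give $|Hg|_\sharp\le C[g]$ and $|Gh|_\sharp\le Cr^2|h|_\sharp$. They give the same bounds for $r$ times the gradients in $\mathcal C$. Differentiate the equations in the direction $g$ and use (5.5). We obtain $|\dot\varkappa|_\sharp+Q^{-1}\|\dot\varsigma\|_1\le C[g]$, and (5.4) follows. ∎

For an admissible state set $\mathcal G=\sum_i\mathcal G_0(u(P_i+\cdot))$, with the masses $m_i$ given by (5.3). Let $w$ be given by Lemma 5.1 in each $B_i$, and by $u$ elsewhere. Then
$$
\mathcal E=\int_D\Big(\tfrac12|\nabla w|^2-F(w)\Big)+\frac12\sum_i\int_{B_i}|\nabla(u-Hu)|^2.
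$$
A rigid field only translates each ball. So $\Gamma=0$ and $\dot\varrho=\mathcal G''[\varphi,\cdot]$, and (G1) holds. Property (G2) follows from (5.4), because $\sum_iQ[g(P_i+\cdot)]^2\le C\int\tilde\varrho\,(g^2+r^2|\nabla g|^2)$ and $r^2\tilde\varrho=o(1)$.

If $\partial_u\mathcal E=0$, then $u$ is harmonic in each $B_i$, and $w$ solves the equation in all of $D$ up to the multipliers in (5.2). So (G3) follows as in Proposition 3.2.

### 5.2. Separation of the peaks

**Lemma 5.2.** *Every maximizer of $J$ satisfies (4.1) and (4.6).*

*Proof.* **Step 1: comparing $\psi$ and $\tilde\psi$.** Put $n_j=\mathsf G*(Qm_j\mathsf u(\cdot-P_j)-\tilde\varrho_j)$. On its support, $\tilde\varrho_j$ is comparable to $\sigma/\ell$. By Newton's theorem,
$$
0\le n_j\le C\ell^2\tilde\varrho_j,\qquad |\nabla n_j|\le C\sigma,\qquad n_j\ge c\sigma\ell\ \text{ in }B(P_j,3\ell).\tag{5.6}
$$
Write $\psi=\tilde\psi+\sum n_j+\rho$. Since $\int\varkappa'Hg=\int(\varkappa'g-\nabla G\varkappa'\cdot\nabla g)$, we have
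$$
\rho=-\sum_jG\varkappa_j'+\mathcal A^{-1}h_1,\qquad |h_1|\le C\min\{1,\ell\tilde\varrho/\sigma\}.
$$
By (2.12), $\mathcal A^{-1}\tilde\varrho\le C(1+\|\tilde\psi\|_\infty)$. Hence $\rho$ and $\psi-\tilde\psi$ are bounded by $o(1)(1+\|\tilde\psi\|_\infty)$.

**Step 2: moving a peak.** Move $P_i$ to any point $y$ for which the new state $z'$ is admissible. Put $h=\min\{1,\ell+|y-P_i|\}$, and write $[X]_i^y=X(y)-X(P_i)$. We use three facts.

- The translates of $u$ on the two balls differ by $O(d_0h)$. By (5.4), so do the two masses, and each is $1+O(d_0^2)$.
- Since $\mathsf e[1]=0$, we have $|\mathsf e[g]|\le o(Q)\operatorname{osc}_Bg$.
- By (2.11), $\mathcal P$ changes by at most $C\tau\eta\ell^N\le\theta\eta Qh$.

With (5.3), they give
$$
0\ge\frac{J(z')-J(z)}Q=[\bar u-\bar\psi]_i^y-\frac{1+\theta}{2Q}(\varrho'-\varrho)\big[\mathcal A^{-1}(\varrho'-\varrho)\big]+O(\theta E),\tag{5.7}
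$$
where $E=\min\{\eta+\|\psi\|_\infty,\ h(\eta+\|\psi\|_{W^{1,\infty}})\}$. The quadratic term is $o(1)$, because $Q\|\mathsf u\|_{H^{-1}}^2=o(1)$ and $\|\mathsf e\|^2_{H^{-1}}\le Cr^{N+2}$. With Step 1 and (2.13), this proves (4.1).

Lemma 4.1 now applies. In particular $\|\psi-\tilde\psi\|_\infty=o(1)$, and $\|\rho\|_{W^{1,\infty}}=o(1)$ by (2.5).

**Step 3: short moves.** Let $\mathcal B=B(P_i,\eta^{1/2})$, which lies in $\{d>T-d_0\}$ by (4.3). Take $y\in\mathcal B$ and put $\mathsf k=Qm_i(\mathsf u(\cdot-y)-\mathsf u(\cdot-P_i))$. By Step 2, $\|\varrho'-\varrho-\mathsf k\|_{H^{-1}}^2=o(Qh)$.

Multiply $\mathsf G*\mathsf k$ by a cutoff at scale $T/2$ and apply $\mathcal A$. The result differs from $\mathsf k$ by $o(1)$ in $L^\infty$. So $\mathcal A^{-1}\mathsf k-\mathsf G*\mathsf k$ has gradient $o(1)$ near $\mathcal B$. Since $Q|\nabla\mathsf G*\mathsf u|\le C\sigma$, the quadratic term in (5.7), with its sign, equals
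$$
\big[Qm_i\,\mathsf G*\mathsf u*\mathsf u(\cdot-P_i)\big]_i^y+O(\theta\sigma h).
$$

This term removes the field of the moving peak. Accordingly, put
$$
\Pi_i=\bar\Pi+\mathsf G*\tilde\varrho_i*\mathsf u,\qquad \varrho^i=\sum_{j\ne i}\tilde\varrho_j*\mathsf u,\qquad n^i=\sum_{j\ne i}\bar n_j.
$$
By (2.12), in $\mathcal B$ we have
$$
\Delta\Pi_i=\varrho^i+O(1),\qquad \Pi_i=\Pi+o(1),\qquad |\nabla(\Pi_i-\Pi)|\le C\sigma.
$$
With $t=C\theta(\eta^{1/2}+\|\nabla\tilde\phi\|_\infty)$, inequality (5.7) becomes
$$
[\Pi_i-n^i]_i^y\le t(\ell+|y-P_i|).\tag{5.8}
$$

**Step 4: a barrier.** Let $\ell'=\ell(1+A_1t/\sigma)$, where $A_1$ is a large constant. By (2.13), $\ell'=o(1)$. Consider
$$
\Pi_i(y)-2t\sqrt{\ell'^2+|y-P_i|^2}-|y-P_i|^2.
$$
By (4.3), its maximum over $\overline{\mathcal B}$ is attained at an interior point $y_*$. As $\varrho^i$ is continuous,
$$
\varrho^i(y_*)\le Ct/\ell'\le C\min\{t,\sigma/A_1\}/\ell.
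$$
For large $A_1$ this forces $|y_*-P_j|\ge\ell$ for all $j\ne i$, so (5.8) applies at $y_*$. It also gives $n^i(y_*)\le Ct\ell$, by (5.6). Therefore, for every $y\in\mathcal B$,
$$
\Pi_i(y)-\Pi_i(P_i)+n^i(P_i)\le Ct(\ell'+|y-P_i|)+|y-P_i|^2.\tag{5.9}
$$

**Step 5: the gradient bound.** Let $y\in D$, and let $P_i$ be the point nearest to $y$. Put $h=\ell'+|y-P_i|$ and $h_0=\theta^{1/4}\eta^{1/2}$.

If $h>h_0$, then $\tilde\varrho=0$ in $B(y,h_0/2)$. So (4.2) and (2.5) give $|\nabla\tilde\phi(y)|\lesssim h_0$.

If $h\le h_0$, then by (5.9) the function $X=\Pi_i(P_i)+C(th+h^2)-\Pi_i$ is nonnegative in $B(P_i,4h)$. Also $\Delta X\le C$, so the mean of $X$ on that ball is at most $C(th+h^2)$. In $B(y,h/4)$ we have $\varrho^i=0$ if $h\ge20\ell'$, and otherwise $\varrho^i\le C\sigma/\ell\le C(\sigma+t)/h$. Thus (2.5) gives $|\nabla\Pi(y)|\le C(t+\sigma+h_0)$. By (4.3), $|\nabla\Upsilon(y)|\lesssim h_0$.

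Altogether $\|\nabla\tilde\phi\|_\infty\le Ct+\mathcal O(h_0)$. By the definition of $t$, we conclude that
$$
\|\nabla\tilde\phi\|_\infty\lesssim h_0,\qquad t\le C\theta^{1/2}\sigma,\qquad \ell'\le2\ell.
$$
Taking $y=P_i$ in (5.9) gives $n^i(P_i)\le C\theta^{1/2}\sigma\ell$. By (5.6), no other point lies within $2\ell$ of $P_i$. Finally $|\nabla(\psi-\tilde\psi)|\le C\sigma\le h_0$, which completes (4.6). ∎

*Proof of Theorem 1.2: conclusion.* By Lemma 5.2, Proposition 4.2 and (G3), for large $n$ the function $w$ attached to a maximizer solves $-\Delta w=f(w)$ in $D$. It is positive outside the $k$ cores. In each core its zero set is a radial graph over a sphere, since $\Theta$ is $C^1$-close to $\Theta_0$ and $\Theta_0'(\rho_0)<0$. So $w$ has $k$ negative nodal domains and one positive one. This contradicts the choice of $k$. ∎

## Appendix A. A technical lemma

**Lemma A.1.** *If $g\in L^\infty(D')$ has mean zero, there is $Z\in H_0^1(D';\mathbb R^N)$ such that*
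$$
\|\nabla Z\|_\infty\le C\|g\|_\infty,\qquad \|\nabla Z\|_2\le C\|g\|_2,\qquad \int g\operatorname{div}Z\ge\|g\|_2^2.
$$

*Proof.* Bogovskii's operator [13, Theorem III.3.1] gives $X\in W_0^{1,4}(D';\mathbb R^N)$ with $\operatorname{div}X=2g$ and $\|\nabla X\|_t\le C\|g\|_t$ for $t=2,4$. For each $\lambda>0$, Lipschitz truncation [10, Section 2] gives a field $Z$ vanishing on $\partial D'$, with
$$
|\nabla Z|\le C\lambda,\qquad |\{Z\ne X\}|\le C\lambda^{-4}\|\nabla X\|_4^4.
$$
These constants are invariant under dilations, and they are uniform because $L^{-1}D'\to\Omega$ smoothly. Hence
$$
\|\nabla(Z-X)\|_2^2\le C\lambda^{-2}\|\nabla X\|_4^4\le C\lambda^{-2}\|g\|_\infty^2\|g\|_2^2.
$$
Take $\lambda$ equal to a large multiple of $\|g\|_\infty$. ∎
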